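# Great-circle anisotropy from a Bianchi I bounce in loop quantum cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anisotropic bounce followed by inflation leaves a direction-dependent imprint on the primordial perturbations. In loop quantum cosmology this imprint has been computed numerically, up to multipole $L=7$, and its quadrupole was seen to fall roughly as $1/k$. We derive the imprint analytically for the coupled scalar and tensor modes, in the limit of a long kinetic era and without expanding in the shear. The excess power concentrates on one great circle of wave-vector directions. Under an explicit condition on the Kasner exponents, which the simulated background satisfies, we show that (i) the $1/k$ law holds in a definite window and then turns into a $1/k^2$ law about a different axis, and (ii) within that window all even scalar multipoles have nearly the same size, with ratios that contain no free parameter. We also find the sharp shear threshold beyond which tensor modes violate the $1/k$ law.

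## I. Introduction

Inflation erases the shear of the background geometry. It does not erase what the shear did to the quantum state of the perturbations. Loop quantum cosmology (LQC) is a good setting in which to study this memory, because its bounce connects inflation to a contracting phase with a preferred vacuum. Agullo, Olmedo and Sreenath [1,2] evolved the gauge invariant perturbations of a Bianchi I universe [3,4] across the bounce. They found scalar-tensor correlations and a quadrupolar modulation $g_2(k)$ that behaves approximately as $1/k$.

These findings are numerical. Each background took up to a week on 96 cores, and multipoles above $L=7$ were out of reach. The origin and range of the $1/k$ law were left open. So was the reason why the higher multipoles resembled the quadrupole, and why tensor modes were affected more strongly. Later work on bounces without inflation [5] concerns small shear and finds a scale-invariant quadrupole. The aim of this paper is to settle these questions analytically.

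The mechanism is geometric. The bounce excites modes whose physical wave vector at that time is at most of Planck size. The subsequent expansion is anisotropic, and it flattens this ball of wave vectors into a thin ellipsoid. A sphere of large radius $k$ meets the ellipsoid in a band of angular width proportional to $1/k$. The difficulty is to control the center of the band, where one tensor polarization is amplified by a power law and can leak into the scalar mode.

Several ingredients have precedents.

- An enhancement near a plane of wave vectors was found numerically in an axisymmetric pre-inflationary model by Gümrükçüoğlu, Contaldi and Peloso [6].
- The closest analytic result is that of Kim and Minamitsuji [7]. For a test scalar on the regular axisymmetric Kasner-de Sitter spacetime, they obtained a phase-averaged spectrum of "planar modes" that depends on one component of $\vec k$. That profile has a nonintegrable singularity on the plane, and the model has neither a bounce nor coupled fields.
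- The growth of one tensor polarization in Kasner spacetimes is due to Refs. [8,9].
- Estimating each mode separately inside and outside the horizon is the method of the Kasner scattering theory of Ref. [10].

What we add is uniform control of the coupled system through a triaxial bounce, and the multipole laws and shear thresholds that follow from it.

Sections II and III describe the classical and quantum frameworks and list our assumptions. Section IV states the results for the primordial spectra, and Sec. V translates them to the cosmic microwave background (CMB). Section VI contains a discussion. The derivations are in Appendices A–C.

## II. Classical theory

### A. Bianchi I spacetimes in general relativity

Consider the metric $ds^2=-dt^2+\sum_i a_i^2dx_i^2$, with $v=a^3=a_1a_2a_3$, $H_i=\dot a_i/a_i$ and $H=\dot a/a$. The matter is a scalar field with potential $V(\phi)$ and energy density $\rho$. We use Planck units and $\kappa=8\pi$. While the kinetic energy dominates,

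$$a_i\propto t^{p_i},\qquad \sum_i p_i=1,\qquad \sum_i p_i^2<1, \tag{2.1}$$

so that $-1/3<p_i<1$. We write $p_{ij}=p_i-p_j$ and assume that one axis expands fastest,

$$p_1\le p_2<p_3 . \tag{2.2}$$

The principal directions are denoted by $e_i$.

### B. Perturbations

The gauge invariant fields $\Gamma=(\Gamma_0,\Gamma_+,\Gamma_\times)$ reduce in the isotropic limit to the scalar mode and the two linear tensor polarizations. They obey [1,3]

$$\ddot\Gamma+3H\dot\Gamma+(\omega^2+W)\Gamma=0,\qquad \omega^2=\sum_i k_i^2/a_i^2 . \tag{2.3}$$

Here $W=\mathcal U/a^2$, with $\mathcal U$ the real symmetric matrix given in Appendix A of [1]. It depends on $\vec k$ only through the instantaneous direction $\hat n$, with components $n_i=k_i/(a_i\omega)$. The polarizations refer to a transverse frame $(\hat x,\hat y)$ that is carried along $\hat n(t)$ without rotating about it [3,4].

## III. Quantum theory

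### A. Bianchi I spacetimes in loop quantum cosmology

Let $b_i=\bar\mu_ic_i$ be the holonomy variables of [11], and let $\ell_0=\gamma\sqrt\Delta\simeq0.538$, with $\gamma$ the Barbero-Immirzi parameter and $\Delta$ the area gap. The effective equations give [1]

$$H_1=\frac{\sin(b_1-b_2)+\sin(b_1-b_3)+\sin(b_2+b_3)}{2\ell_0},\qquad \kappa\ell_0^2\rho=\sum_{i<j}\sin b_i\sin b_j, \tag{3.1}$$

and cyclically for $H_2$ and $H_3$. For $V=0$, both $v(b_i-b_j)$ and $v^2\rho$ are constant. The bounce, placed at $t=0$, then joins two solutions of the form (2.1) through the rule $p_i\leftrightarrow 2/3-p_i$ [12]:

$$H_i=\frac{p_i}{t}+O(t^{-2})\quad(t\to\infty),\qquad H_i=\frac{2/3-p_i}{t}+O(t^{-2})\quad(t\to-\infty). \tag{3.2}$$

As in [1], perturbations obey (2.3) on the effective geometry and do not backreact. We idealize the history of the universe in two ways.

(i) The potential is neglected before a time $t_I\gg1$. We keep the massless solution fixed and let $t_I\to\infty$.

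(ii) After $t_I$ the potential takes over within a time of order $t_I$. The shear decays as $1/v$ and the solution approaches an isotropic slow-roll attractor [13]. The precise form of this assumption is Eq. (3.7).

We set $a(0)=1$ and normalize the $a_i$ to agree at late times. With $K_i=a_i(0)$, the physical wave vector at the bounce is $q_i=k_i/K_i$. The horizon scale at the onset of inflation is $k_I=a(t_I)/t_I$. By (3.2),

$$K_i\asymp t_I^{1/3-p_i},\qquad k_I\asymp t_I^{-2/3},\qquad k_I\ll K_3\ll K_2\lesssim K_1 . \tag{3.3}$$

The constants implicit in $\lesssim$ and $\asymp$ never depend on $\vec k$ or $t_I$. We write $k=|\vec k|$ and $\varepsilon=k_I/k$.

### B. Perturbations

In terms of $\xi=\int_0^t\omega\,dt$ and $\chi=\sqrt{v\omega}\,\Gamma$, Eq. (2.3) becomes

$$\chi_{\xi\xi}+(1+Q)\chi=0,\qquad Q=\frac{W}{\omega^2}-\frac{(\sqrt{v\omega})_{\xi\xi}}{\sqrt{v\omega}} . \tag{3.4}$$

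For a real solution, the amplitude $z=e^{i\xi}(\chi+i\chi_\xi)/\sqrt2$ satisfies

$$z_\xi=-\tfrac i2\,Q\,(z+e^{2i\xi}\bar z). \tag{3.5}$$

It has a limit $z_{\rm in}$ as $t\to-\infty$, and promoting $z_{\rm in}$ to annihilation operators defines the vacuum. This is the state of [1] with the initial time sent to $-\infty$. The Bogoliubov matrices are defined by

$$z(t_I)=\alpha z_{\rm in}+\beta\bar z_{\rm in},\qquad \alpha\alpha^\dagger-\beta\beta^\dagger=1,\qquad \alpha\beta^\top=\beta\alpha^\top . \tag{3.6}$$

For $t\ge t_I$ we use $\zeta=\Xi-\xi$, with $\Xi$ chosen so that $\zeta$ approaches $-k\eta$, where $\eta$ is the conformal time of the attractor. The phase $\Xi(\vec k)\asymp1/\varepsilon$ is homogeneous of degree one in $\vec k$. Let $\mathring Q(\zeta)$ be the diagonal matrix that replaces $Q$ on the attractor. Assumption (ii) means that

$$\|Q-\mathring Q\|\lesssim\varepsilon^2\quad(t\ge t_I),\qquad \int_{t_I}^\infty|H_i-H|\,dt\lesssim1, \tag{3.7}$$

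with the same bound on the derivatives of $Q-\mathring Q$ with respect to $\hat n$. This asks that departures from the attractor, in units of $H^2$, decay at least as $a^{-2}$. The shear decays as $a^{-3}$.

## IV. Primordial power spectra

### A. Definition and properties

Let $\mathcal P_{AB}(\vec k)$, with $A,B\in\{0,+,\times\}$, be the spectra at the end of inflation. Let $\mathring{\mathcal P}_A(k)$ be the Bunch-Davies spectra. We study the relative excess

$$E_{AB}=\frac{\mathcal P_{AB}}{(\mathring{\mathcal P}_A\mathring{\mathcal P}_B)^{1/2}}-\delta_{AB}. \tag{4.1}$$

In particular, $1+E_{00}=\mathcal P_{\mathcal R}/\mathring{\mathcal P}_{\mathcal R}\ge0$.

At $t_I$ the Bunch-Davies modes equal $e^{i\zeta}[1+O(\varepsilon)]$. Treat $Q-\mathring Q$ as a source afterwards. Its effect on a frozen amplitude is an integral over $0<\zeta\lesssim1/\varepsilon$ of $Q-\mathring Q$ times a product of two modes. This product is bounded, since for $\zeta<1$ it pairs a decaying mode with a growing one. The effect is therefore $O(\varepsilon)$.

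The normalized frozen fields are thus $F\hat a+{\rm h.c.}$, with $F=i(e^{-i\Xi}\alpha-e^{i\Xi}\bar\beta)+O(\varepsilon\|\alpha\|)$. From $1+E=FF^\dagger$ and (3.6),

$$E=2\,{\rm Re}\big(\beta\beta^\dagger-e^{-2i\Xi}\alpha\beta^\top\big)+O(\varepsilon\|\alpha\|^2). \tag{4.2}$$

We have taken the freeze-out phases at leading order in slow roll. Their corrections shift $\Xi$ and multiply the averaged scalar-tensor entries by the cosine of a slow-roll angle.

The second term in (4.2) oscillates rapidly in $k$. We therefore average over a bin, as is done in [1]:

$$\bar E(\vec k)=\int d\lambda\,w(\lambda)\,E(\lambda\vec k).$$

Here $w\ge0$ is continuous and compactly supported in $(0,\infty)$, with $\int w\,d\lambda/\lambda=1$. Taking $e_3$ as the polar axis, we define

$$g_{LM}(k)=\int d\Omega\,\bar E_{00}\,\bar Y_{LM},\qquad D=\frac{g_{00}}{\sqrt{4\pi}},\qquad g_2=\Big(\tfrac15\sum_M|g_{2M}|^2\Big)^{1/2}. \tag{4.3}$$

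So $D$ is the fractional excess of the direction-averaged power. Odd $L$ vanish by parity. Refs. [1,14] divide $g_{2M}$ by the full monopole, which is a factor $1+D$ when the bin is narrow.

Finally, let $\mathcal N(\vec q\,)={\rm Re}\,\beta\beta^\dagger$ be the occupation matrix on the massless background, with $t_I=\infty$. We abbreviate $\mathcal N(q_3)=\mathcal N(0,0,q_3)$. This on-axis quantity is determined by a $2\times2$ system for $(\Gamma_0,\Gamma_+)$ and one equation for $\Gamma_\times$. Appendix B shows that

$$\mathcal A=2\int_{-\infty}^\infty dq_3\,\mathcal N_{00}(q_3)\quad\text{satisfies}\quad 0<\mathcal A<\infty . \tag{4.4}$$

### B. Results

Except in item 4, all limits are taken in the *band window*

$$k/K_3\to\infty,\qquad k/K_2\to0 .$$

Two conditions on the Kasner exponents appear:

$$\frac{8p_{21}}{1+3p_3}<2p_1+(1-p_1)\frac{p_{21}}{p_{31}}, \tag{S}$$

$$8p_{31}<(1-p_2)(1+3p_3). \tag{T}$$

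Each implies $p_1>0$, and (T) implies (S).

**1. Scalar spectrum.** Suppose that (S) holds, or that $p_1=p_2$. Then for every bounded continuous $f(q_3,\hat k)$,

$$\frac{k}{K_3}\int d\lambda\,w\int d\Omega\;f\,E_{00}(\lambda k\hat k)\;\longrightarrow\;2\int dq_3\,\mathcal N_{00}(q_3)\int_0^{2\pi}d\varphi\;f\big|_{\theta=\pi/2}, \tag{4.5}$$

where $q_3=\lambda k\hat k_3/K_3$ on the left. In this averaged sense,

$$\mathcal P_{\mathcal R}(\vec k)=\mathring{\mathcal P}_{\mathcal R}(k)\,\big[1+2\,\mathcal N_{00}(k_3/K_3)\big].$$

The excess depends on one component of $\vec k$. It is axisymmetric even when the background is triaxial.

**2. Scalar multipoles.** Under the same hypothesis, the choice $f=\bar Y_{LM}$ gives, for every $L$ and $M$,

$$g_{LM}=\frac{\mathcal AK_3}{k}\Big[\sqrt{\pi(2L+1)}\,P_L(0)\,\delta_{M0}+o(1)\Big], \tag{4.6}$$

with $P_L$ the Legendre polynomials. In particular,

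$$g_2\simeq\frac{\sqrt\pi}{2}\,\frac{\mathcal AK_3}{k}\simeq\sqrt\pi\,D .$$

This is the $1/k$ law. For $L=4,6,8$ the ratios $g_{L0}/g_{20}$ tend to $-1.006$, $+1.008$ and $-1.008$. For large even $L$ their modulus approaches $4/\sqrt{5\pi}\simeq1.009$. The quadrupole therefore carries a vanishing fraction of the total anisotropy $\sum_{L>0,M}|g_{LM}|^2$.

**3. Arbitrary shear.** For all exponents satisfying (2.2), with no further condition,

$$\liminf\frac{kD}{K_3}\ge\frac{\mathcal A}{2},\qquad \frac{g_{L0}}{g_{00}}=\sqrt{2L+1}\,P_L(0)+O\!\Big(\frac{K_3^2}{k^2}\ln\frac k{K_3}+\frac{k_I}{K_3}\Big). \tag{4.7}$$

Hence $g_{20}\simeq-\sqrt{5\pi}\,D<0$ and $g_2\ge\sqrt\pi\,D\,[1+o(1)]$. In this window the bounce cannot raise the mean power without producing a quadrupole of at least this size.

**4. End of the $1/k$ law.** Suppose that (S) holds and $p_1<p_2$. Let $k/K_2\to\infty$ and $k/K_1\to0$. The excess then concentrates on the two directions $\pm e_1$. With $e_1$ as the polar axis and $L$ even,

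$$g_{LM}=\frac{\mathcal A'K_2K_3}{k^2}\Big[\sqrt{\tfrac{2L+1}{\pi}}\,\delta_{M0}+o(1)\Big], \tag{4.8}$$

where $\mathcal A'=2\int w\lambda^{-2}d\lambda\int dq_2dq_3\,\mathcal N_{00}(0,q_2,q_3)$ is finite and positive. The slope, the preferred axis and the sign of $g_{20}$ all change across $k\sim K_2$.

**5. Tensor spectra and cross-correlations.** If (T) holds, (4.5) is valid for every entry $E_{AB}$, with $\mathcal N_{AB}$ on the right. The polarizations refer to $(\hat x,\hat y)=(\hat\varphi,\hat\theta)$, and $\mathcal N_{0\times}=\mathcal N_{+\times}=0$. In the helicity basis, every multipole of the excess is then $O(K_3/k)$. Those with odd $L$ or $M\ne0$ vanish at this order.

Condition (T) is sharp. If the strict opposite inequality holds, the nonoscillating part of the tensor excess obeys

$$\int d\Omega\,\big[(\beta\beta^\dagger)_{++}+(\beta\beta^\dagger)_{\times\times}\big]\gtrsim\frac{K_3}{k}\Big(\frac{K_2}{k}\Big)^{\varsigma},\qquad \varsigma=\frac{8p_{31}/(1-p_2)-(1+3p_3)}{1+3p_2}>0 . \tag{4.9}$$

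It then exceeds any fixed multiple of $K_3/k$.

### C. The background simulated in Ref. [1]

That example has squared shear $\sigma^2=5.78$ at the bounce, with one principal shear equal to zero. In (3.1), such data are realized by $b_i=\pi/2$ and $\pi/2\pm y$, with

$$2\sin y+\sin2y=\ell_0\sqrt{2\sigma^2},\qquad y\simeq0.511 .$$

This solution reproduces the value $\sigma^2/(2\kappa\rho)=0.33$ quoted in [1]. At late times $H_i\simeq b_i/\ell_0$, and the constants of motion give

$$p_i=\big(\tfrac13-d,\ \tfrac13,\ \tfrac13+d\big),\qquad d=\frac{y}{\sqrt{3(y^2+2\cos y+\cos^2y)}}\simeq0.177 .$$

On this family, (S) reads $d<2/9$ and (T) reads $d<2/21$. The example therefore obeys the scalar law (4.6). Its tensor modes are beyond threshold, with $\varsigma\simeq0.86$.

This matches three observations of [1]: the $1/k$ quadrupole, the similar size of the higher multipoles, and the stronger enhancement of tensor modes. The comparison is only qualitative. For $t_I\sim10^6$ the ratio $K_2/K_3$ is of order ten, so corrections to the asymptotic laws may be sizable.

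## V. Angular power spectrum

Let $\Delta^X_\ell(k)$, with $X=T,E$, be the scalar transfer functions, normalized so that the isotropic spectra are $4\pi\int\mathring{\mathcal P}_{\mathcal R}\Delta^X_\ell\Delta^{X'}_\ell\,dk/k$. The excess changes the covariance by

$$\delta\langle a^X_{\ell m}\bar a^{X'}_{\ell'm'}\rangle=4\pi(-i)^{\ell-\ell'}\int\frac{dk}{k}\,\mathring{\mathcal P}_{\mathcal R}\Delta^X_\ell\Delta^{X'}_{\ell'}\int d\Omega\,E_{00}\,\bar Y_{\ell m}Y_{\ell'm'} . \tag{5.1}$$

Under the hypothesis of item 1, and at fixed $\ell,\ell'$, a bin of wave numbers in the band window contributes

$$8\pi^2\mathcal AK_3\,(-i)^{\ell-\ell'}\delta_{mm'}\,Y_{\ell m}(\tfrac\pi2,0)\,Y_{\ell'm}(\tfrac\pi2,0)\int\frac{dk}{k^2}\,\mathring{\mathcal P}_{\mathcal R}\Delta^X_\ell\Delta^{X'}_{\ell'} . \tag{5.2}$$

This has two features that a pure quadrupole lacks. It correlates $\ell$ with every $\ell'$ of the same parity, instead of only $\ell'=\ell,\ell\pm2$. It also vanishes unless $\ell+m$ and $\ell'+m$ are even, so the added signal is symmetric under reflection in the plane normal to $e_3$. The same mirror symmetry is known from slab topologies [15], where it too comes from modes with $k_3=0$.

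Equation (5.2) applies when the band is narrower than the angular scale probed, $K_3/k\ll1/\ell$. Otherwise the profile $\mathcal N_{00}(k_3/K_3)$ must be kept inside (5.1).

## VI. Discussion of the results and conclusions

The $1/k$ quadrupole of Ref. [1] is one term in a tower of multipoles of nearly equal size. The tower comes from the anisotropic redshift that follows the bounce. In the band window, the bounce enters every scalar multipole through the single number $\mathcal AK_3$. The model can therefore be tested through the ratios in (4.7), which have no adjustable parameter once the axis is fixed. A pure quadrupole with one power law at all scales, as in the template of [14], misses both the tower and the change of slope at $K_2$.

Our results are asymptotic in the length of the kinetic era. They rest on the effective equations and on assumptions (i) and (ii). We have not evaluated $\mathcal A$, which requires integrating the on-axis $2\times2$ system, and we have not fitted any data. For triaxial backgrounds that violate (S) we have the bound and ratios (4.7), but not the exact scalar amplitude. The case $p_2=p_3$ and the case of equality in (T) are not treated.

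## Appendix A: Properties of the potentials

Let $s={\rm arcsinh}\,t$ and $t\le t_I$. In the notation of Appendix A of [1], $W$ is a rational function of $H_i$ and $\dot\phi$, homogeneous of degree two. Its denominators are powers of $2\kappa\rho+\sigma_{(3)}^2+\dots+\sigma_{(6)}^2$, which is at least $2\kappa\rho\asymp\cosh^{-2}s$. Hence $W\cosh^2s$ is smooth in $(s,\hat n)$, with uniformly bounded derivatives. It is covariant under rotations of $(\hat x,\hat y)$ and under the reflections $x_i\to-x_i$.

Take $\hat n=e_l$ and $(\hat x,\hat y)=(e_i,e_j)$. Then $\sigma_{(3)}=\sigma_{(4)}=\sigma_{(6)}=0$, $\sigma_{(5)}=(H_i-H_j)/\sqrt2$, and $\mathcal G_n=-3H\sigma_{(n)}$. Substitution gives

$$W_{0\times}=W_{+\times}=0,\qquad W_{\times\times}=-(H_i-H_j)^2 . \tag{A1}$$

The entries $W_{00}$, $W_{0+}$ and $W_{++}$ are proportional to $\mathcal F_2-2H\mathcal F_1$. The classical constraint $6H^2=2\kappa\rho+\sigma^2$ gives $\mathcal F_1=1/[a(H_i+H_j)]$ and $\mathcal F_2=2H\mathcal F_1$, so these entries vanish in general relativity. By (3.2), on either side of the bounce,

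$$W(e_l)\cosh^2s={\rm diag}(0,0,-r_l^2)+O(e^{-|s|}),\qquad (r_1,r_2,r_3)=(p_{32},p_{31},p_{21}). \tag{A2}$$

## Appendix B: Bounds on the Bogoliubov matrices

### 1. Short wavelengths and continuity

Primes denote $d/ds$, and $c$ denotes a positive constant. Define

$$u_i=|q_i|e^{(1-p_i)s}\quad(s\ge0),\qquad u_i=|q_i|e^{-(1/3+p_i)s}\quad(s\le0).$$

Let $u=\max_iu_i$ and $y_i=u_i/u$, and let $l(s)$ be the index of the largest $u_i$. By (3.2), $\omega\cosh s\asymp u$ and $|n_i|\asymp y_i$. At $t_I$ we have $u\asymp1/\varepsilon$. For both signs of $s$,

$$(\ln y_i)'=p_l-p_i . \tag{B1}$$

So $l$ runs through $3,2,1$ in this order, possibly skipping $2$.

The matrix $Q$ and its $s$-derivatives are $O(u^{-2})$, and $d\xi\asymp u\,ds$. Apply Gronwall's inequality to (3.5). On any stretch where $\int ds/u\lesssim1$, the evolution of $z$ and its inverse are bounded.

We start the frame as $(e_1,e_2)$ at $s=-\infty$. For $q_3\neq0$, the tails $|s|>S$ change $z$ by a relative amount $O(e^{-cS}/|q_3|)$. On compact intervals the equation is continuous in $\vec q$. Hence $\alpha$ and $\beta$ converge as $t_I\to\infty$, locally uniformly on $q_3\ne0$, and their limits are continuous.

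Now let $|\vec q\,|\ge1$. In $\beta_\xi=-\frac i2Q(\beta+e^{2i\xi}\bar\alpha)$, integrate the oscillating term by parts twice. The boundary terms are $O(\varepsilon^2)$. The remainders are bounded by

$$\int\big(\|Q\|^2+\|Q_{\xi\xi}\|+\|Q\|\|Q_\xi\|\big)\,d\xi\lesssim\int\frac{ds}{u^3}\lesssim|\vec q\,|^{-3}.$$

With (4.2), this gives

$$\|E\|\lesssim|\vec q\,|^{-3}+\varepsilon\qquad(|\vec q\,|\ge1). \tag{B2}$$

### 2. An adapted polarization frame

By reflection symmetry we may take all $n_i\ge0$. If $p_1=p_2$, the background is axisymmetric. We then rotate to $q_1=0$ and keep $\hat x=e_1$, and $\Gamma_\times$ decouples exactly.

Otherwise, (B1) shows that $J=(y_3/y_2)^{p_{21}}(y_1/y_2)^{p_{32}}$ is constant along the path. We choose the frame according to its value.

- If $J\le1$, take $(\hat x,\hat y)$ along the eigenvectors of ${\rm diag}(p_i)$ restricted to $\hat n^\perp$. This frame is smooth on the octant except at one interior point of the edge $n_2=0$. The path stays uniformly away from that point.
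- If $J>1$, take $\hat x$ along the projection of $e_2$. This frame is smooth except at $e_2$, which the path again avoids uniformly.

In both cases, on each edge $n_i=0$ one frame vector is $\pm e_i$. Under $x_i\to-x_i$ the field $\Gamma_\times$ is then odd, while $\Gamma_0$ and $\Gamma_+$ are even. So $W_{0\times}$ and $W_{+\times}$ vanish on all three edges. The rotation rate $\psi'$ of the adapted frame relative to the transported one also vanishes there.

A smooth function that vanishes on the three edges is $O(n_1n_2n_3)$. Therefore

$$\big(|W_{0\times}|+|W_{+\times}|\big)\cosh^2s+|\psi'|\lesssim\mu,\qquad \mu=y_1y_2y_3 . \tag{B3}$$

After $t_I$ the $n_i$ change only by bounded factors. The same argument and (3.7) then bound the corresponding entries of $Q$ by $O(\mu\varepsilon^2)$, and the remaining rotation by $O(\mu)$, with $\mu$ evaluated at $t_I$.

### 3. Long wavelengths

Let all $|q_i|\le1$. Let $\mathcal I=[s_-,s_+]$ be the interval on which $u\le1$. Then

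$$|s_-|\le\frac{\ln(1/|q_3|)}{1/3+p_3},\qquad |\mathcal I|\lesssim\ln(1/|q_3|). \tag{B4}$$

Outside $\mathcal I$ the evolution is bounded. At $s_\pm$ the norm of $z$ is comparable to that of $X=(\Gamma,D_s\Gamma)$. Here $D_s$ is the transported derivative, written in the adapted frame. On $\mathcal I$,

$$D_s^2\Gamma+\big(\ln\tfrac{v}{\cosh s}\big)'D_s\Gamma+(\omega^2+W)\cosh^2\!s\;\Gamma=0 .$$

By (A2), this has the form $X'=(M_l+R)X$. The constant matrix $M_l$ represents the system $\Gamma_0''=\Gamma_+''=0$, $\Gamma_\times''=r_l^2\Gamma_\times$. The remainder satisfies

$$\|R\|\lesssim e^{-|s|}+u^2+\sum_{i\ne l}y_i .$$

Each term on the right is at most one and piecewise exponential with nonzero rates. So $\int_{\mathcal I}\|R\|\,ds\lesssim1$.

Apply Gronwall's inequality on each of the at most three subintervals where $l$ is constant. For $|z_{\rm in}|=1$ and any fixed $\delta>0$,

$$\|X(s)\|\lesssim e^{\delta|\mathcal I|}G(s),\qquad G(s)=\exp\int_{s_-}^{\min(s,s_+)}r_l\,ds' . \tag{B5}$$

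The factor $e^{\delta|\mathcal I|}$ absorbs the linear growth of the fields with zero rate. By (B4) it is an arbitrarily small power of $1/|q_3|$. We rename $\delta$ freely below.

**Bound on all rows.** Let $p_1\ge0$. For every $l$ we have $r_l\le p_{31}(1-p_l)/(1-p_2)$. For $l=3$ this follows from $p_{31}(1-p_3)-p_{21}(1-p_2)=2p_1p_{32}$.

Next, $\int_0^{s_+}(1-p_l)\,ds=-\ln u(0)=\int_{s_-}^0(\frac13+p_l)\,ds$. Hence

$$\ln G(s_+)\le\int_{s_-}^0\Big[r_l+\frac{p_{31}(1/3+p_l)}{1-p_2}\Big]ds .$$

For $l=2$ the bracket equals $4p_{31}/[3(1-p_2)]$. For $l=3$ it is smaller by $2p_1p_{32}/(1-p_2)$, and for $l=1$ it is no larger. With (B4),

$$\|\alpha\|+\|\beta\|\lesssim|q_3|^{-\gamma_T-\delta},\qquad \gamma_T=\frac{4p_{31}}{(1-p_2)(1+3p_3)} . \tag{B6}$$

Condition (T) is exactly $\gamma_T<1/2$.

If $p_1\le0$, then $p_{31}\ge p_3\ge1-p_2$, and (T) fails. Also $(1-p_1)/p_{31}\le1/p_3\le2<8/(1+3p_3)$, so (S) fails too. Finally, multiplying (T) by $p_{21}/[p_{31}(1+3p_3)]$ and using $p_1>0$ gives (S).

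### 4. The scalar row

On $\mathcal I$, the block $(\Gamma_0,\Gamma_+)$ has zero growth rate. By (B3) it is driven by $\Gamma_\times$ with strength $O(\mu)$. Its norm at $s_+$ is therefore $\lesssim e^{\delta|\mathcal I|}(1+\int_{\mathcal I}\mu G\,ds)$.

For $s>s_+$, Eqs. (3.5) and (B3) give, for some constant $C$,

$$|z_0|'\le\frac Cu\big(|z_0|+|z_+|+\mu|z_\times|\big),\qquad |z_+|'\le\frac Cu\big(|z_0|+|z_+|\big)+C\mu|z_\times| .$$

Put $Y=|z_0|+C|z_+|\int_s^\infty ds'/u$. The integral is comparable to $1/u$. The terms $C|z_+|/u$ cancel in $Y'$, which leaves $Y'\lesssim(Y+\mu|z_\times|)/u$. Hence

$$Y\lesssim e^{\delta|\mathcal I|}\Big(1+\int_{\mathcal I}\mu G\,ds+\int_{s_+}^\infty\frac{\mu G}{u}\,ds\Big). \tag{B7}$$

This bounds the scalar rows of $\alpha$ and $\beta$. The evolution after $t_I$ changes the scalar amplitude by $O\big(\varepsilon(|z_0|+|z_+|+\mu|z_\times|)\big)$. Since $u\asymp1/\varepsilon$ at $t_I$, this correction obeys the same bound.

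It remains to estimate $\mu G$. Three facts follow from (B1).

- On $\mathcal I$, $(\ln y_3G)'$ equals $p_{21}$, $p_{21}$ and $-p_{21}$ for $l=3,2,1$. So $y_3G\le e^{p_{21}(s-s_-)}$.
- The function $y_1y_2e^{p_{21}s}$ is nondecreasing, because its logarithmic derivative is $2(p_l-p_1)$.
- The function $y_3$ is nonincreasing.

Therefore

$$\frac{\mu G}{u}\le\frac{u_1u_2}{u^3}\,e^{p_{21}|\mathcal I|}\qquad(s\ge s_+), \tag{B8}$$

and on $\mathcal I$ the product $\mu G$ is bounded by the right-hand side evaluated at $s_+$.

By (B4), $e^{p_{21}|\mathcal I|}\le e^{p_{21}s}|q_3|^{-\nu}$ for $s\ge s_+$, where $\nu=3p_{21}/(1+3p_3)$. Since $u\ge1$ there, any $c_1,c_2,c_3\in[0,\frac12]$ give $u_1u_2/u^3\le u_1^{c_1}u_2^{-c_2}u_3^{-c_3}$. So the right-hand side of (B8) is at most $\Lambda e^{hs}$, with

$$\Lambda=|q_1|^{c_1}|q_2|^{-c_2}|q_3|^{-c_3-\nu},\qquad h=p_{21}+c_1(1-p_1)-c_2(1-p_2)-c_3(1-p_3).$$

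Condition (S) implies $8\nu/3<1+p_1\le4/3$, so $\nu<1/2$. At $c_1=p_{32}/(2p_{31})$, $c_2=\frac12$ and $c_3=\frac12-\nu$, one finds

$$2h=\frac{8p_{21}}{1+3p_3}-2p_1-(1-p_1)\frac{p_{21}}{p_{31}},$$

which is negative precisely under (S). We can therefore decrease $c_2$ and $c_3$ slightly and keep $h<0$. Then (B7) yields

$$|E_{00}|+\sum_B\big(|\alpha_{0B}|^2+|\beta_{0B}|^2\big)\lesssim|q_3|^{-\delta}(1+\Lambda^2),\qquad c_2<\tfrac12,\quad c_3+\nu<\tfrac12 . \tag{B9}$$

If $q_1=0$, or if $p_1=p_2$, then $\mu=0$. In that case (B9) holds with $\Lambda=0$ for any shear. Together with (B2), this proves $\mathcal A<\infty$.

### 5. Lower bounds

**Positivity of $\mathcal A$.** On the axis, write $q=|q_3|$ and $\xi=q\eta$. The $(0,+)$ block of (3.4) becomes $\chi_{\eta\eta}+(q^2+U)\chi=0$, with $U$ real, symmetric and independent of $q$. At both ends $v\omega$ is asymptotically proportional to $|\eta|$. So (A2) gives $U=1/(4\eta^2)+O(|\eta|^{-2-c})$.

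At $q=0$, let $A_1\sim\sqrt\eta\,e_0$ and $A_2\sim\sqrt\eta\ln\eta\,e_0$ be the real solutions fixed at $\eta\to+\infty$, with $e_0$ the scalar unit vector. Let $B_1\sim\sqrt{|\eta|}\,\mathbb 1$ and $B_2\sim\sqrt{|\eta|}\ln|\eta|\,\mathbb 1$ be the matrix solutions fixed at $\eta\to-\infty$.

Suppose that the scalar row of $\beta$ vanished along a sequence $q\to0$. The solution that behaves as $\sqrt\eta\,H_0^{(2)}(q\eta)\,e_0$ in the future would then have positive frequency in the past. Expand the Hankel functions at small argument, and include the $O(|\eta|^{-2-c})$ term through the convergent Volterra series. On compact sets, with first derivatives, this gives

$$(\ln q+C_0)A_1+A_2+o(1)=\big[(\ln q+\bar C_0)B_1+B_2+o(1)\big]b .$$

Here $C_0$ is a constant, and $b$ is a unit vector by conservation of the norm.

Dividing by $\ln q$ shows that $A_1=B_1b_0$ for a limit point $b_0$ of $b$, and $b_0$ is real. The Wronskian of $A_1$ with the left side tends to $1$. Its Wronskian with the right side tends to $-|b_0|^2=-1$. This is a contradiction. So $\mathcal N_{00}(q_3)>0$ for all small $q_3\neq0$, and $\mathcal A>0$.

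**Proof of (4.9).** In the band window, consider the directions with

$$|\sin\varphi|\ge\tfrac12,\qquad |q_3|\le c_0|q_2|^{(1+3p_3)/(1+3p_2)},$$

where $c_0$ is small. On $\mathcal I$ we have $y_3\le c_0$. Also $e^{(1-p_2)s_+}\asymp K_2/k\lesssim t_I^{p_{32}}$, so $e^{s_+}\ll t_I$. Hence $y_1\lesssim(e^{s_+}/t_I)^{p_{21}}\to0$, or else $y_1=0$ when $p_1=p_2$. So $l=2$ throughout $\mathcal I$, and

$$G(s_+)^2=e^{2p_{31}|\mathcal I|}\asymp(K_2/k)^{8p_{31}/[(1-p_2)(1+3p_2)]}.$$

On $[s_-+S,\,s_+-S]$, compare with the equation for $\hat n=e_2$ and $\omega=0$. The difference has $L^1$ norm $O(c_0+e^{-cS})+o(1)$.

By (A1), the comparison equation contains $\partial_\tau^2\Gamma_\times=v^2(H_1-H_3)^2\Gamma_\times$, where $d\tau=dt/v$. Its solution that behaves as $e^{p_{31}s}$ in the past is positive, increasing and convex in $\tau$. It cannot decay in the future, so it grows as $e^{p_{31}s}$ there too. The comparison propagator across the interval is thus at least a fixed multiple of $e^{p_{31}(|\mathcal I|-2S)}$. On subintervals it grows at most at the rate $p_{31}$.

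By Duhamel's formula, the lower bound survives for small $c_0$ and large fixed $S$. The rest of the evolution has a bounded inverse. Hence $\|\alpha\|+\|\beta\|\gtrsim G(s_+)$, and (3.6) gives ${\rm tr}\,\beta\beta^\dagger\gtrsim G(s_+)^2$.

By (B7) and (B8), the scalar row is $O(e^{(p_{21}+\delta)|\mathcal I|})$, which is $o(G(s_+))$. So the tensor rows carry the lower bound. The chosen directions have solid angle $\asymp(K_3/k)(k/K_2)^{(1+3p_3)/(1+3p_2)}$, and multiplying gives (4.9).

## Appendix C: Angular integrals

**Items 1 and 2.** On the sphere of radius $\lambda k$ we have $d\Omega=(K_3/\lambda k)\,dq_3\,d\varphi$. At fixed $q_3\ne0$, the direction tends to the equator and $q_1,q_2\to0$. By Appendix B.1, $\alpha$ and $\beta$ tend to their on-axis values.

For $|q_3|\ge1$ we use (B2). The term $|q_3|^{-3}$ is integrable. The term $\varepsilon$ contributes $O(k_I/K_3)\to0$.

For $|q_3|\le1$ we use (B9), with $|q_1|\lesssim k/K_1$ and $|q_2|\asymp(k/K_2)|\sin\varphi|$. Since $k\ge K_3$, Eq. (3.3) gives $k/K_1\lesssim(k/K_2)^{p_{31}/p_{32}}$. So, for small $\delta$,

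$$\int_{|q_3|\le1}dq_3\,d\varphi\;|q_3|^{-\delta}\Lambda^2\lesssim(k/K_2)^{1-2c_2}\to0 .$$

The integrands are thus dominated by an integrable function plus a term that tends to zero in $L^1$. It follows that $(\beta\beta^\dagger)_{00}$ and $(\alpha\beta^\top)_{00}$ converge in $L^1$, and that the error in (4.2) drops out.

At fixed direction the phase in (4.2) is $2\lambda\,\Xi(k\hat k)$, with $\Xi\to\infty$. The Riemann-Lebesgue lemma in $\lambda$ removes the oscillating term. This proves (4.5). Equation (4.6) follows from $2\pi Y_{L0}(\pi/2)=\sqrt{\pi(2L+1)}\,P_L(0)$.

**Item 3.** On $|q_3|\ge q_0>0$ we have $\int ds/u\lesssim1/q_0$, so the preceding argument needs no condition on the shear. On $|q_3|<q_0$ we use $E_{00}\ge-1$. Letting $q_0\to0$ gives the first statement of (4.7).

For even $L$, $|P_L(\hat k_3)-P_L(0)|\lesssim(q_3K_3/k)^2$. Integrate this against $|E_{00}|$ and multiply by $k/K_3$.

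- On $|q_3|\le1$, use $|E_{00}|\le E_{00}+2$. The contribution is $O\big((K_3/k)^2(1+kD/K_3)\big)$.
- On $|q_3|\ge1$, use (B2). The contribution is $O\big((K_3/k)^2\ln(k/K_3)+k_I/K_3\big)$.

Dividing by $kD/K_3\gtrsim1$ gives the second statement. For odd $L$ both sides vanish by parity.

**Item 4.** On the caps $|\hat k_1|\ge\frac12$ we have $d\Omega=K_2K_3\,dq_2\,dq_3/(\lambda^2k^2|\hat k_1|)$ and $q_1\to0$. On the unit square, (B9) applies and $|q_3|^{-\delta}\Lambda^2\to0$ in $L^1(dq_2dq_3)$. Outside it, $|\vec q\,|^{-3}$ is integrable.

Off the caps, integrating $|\vec q\,|^{-3}$ first over $\hat k_3$ gives $O(K_2^2K_3/k^3)$. The term $\varepsilon$ in (B2) has relative size $kk_I/(K_2K_3)\lesssim t_I^{-2p_1}$. Both are negligible.

The oscillating term drops out as before, and (4.8) follows. Continuity of $\mathcal N$ and its positivity on the axis give $\mathcal A'>0$.

**Item 5.** Under (T), the square of (B6) is integrable. The argument for item 1 then applies to every entry, and it remains to identify the final frame.

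If $p_1=p_2$, the on-axis problem is invariant under rotations about $e_3$, and the frame is immaterial.

Otherwise, fix $q_3$ and a generic $\varphi$. Equation (3.3) gives $J\asymp|\hat k_3|^{p_{21}}\to0$. Since $\mu\le J^{1/p_{31}}$ and $\int\mu^{1/2}ds\lesssim1$, the total rotation $\int|\psi'|\,ds$ tends to zero. The transported frame therefore approaches the adapted one. That frame starts as $(e_1,e_2)$ at the pole and equals $(\pm\hat\varphi,\pm\hat\theta)$ on the equator.

The zeros of $\mathcal N$ follow from (A1). Axisymmetry of the limit removes $M\ne0$. The spin-weighted harmonics with $M=0$ and spin $0$, $\pm2$ or $\pm4$ vanish on the equator for odd $L$, which removes the odd multipoles.

## References

[1] I. Agullo, J. Olmedo and V. Sreenath, "Observational consequences of Bianchi I spacetimes in loop quantum cosmology," arXiv:2006.01883.

[2] I. Agullo, J. Olmedo and V. Sreenath, "Predictions for the CMB from an anisotropic quantum bounce," arXiv:2003.02304.

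[3] I. Agullo, J. Olmedo and V. Sreenath, Phys. Rev. D **101**, 123531 (2020), arXiv:2003.08428.

[4] T. S. Pereira, C. Pitrou and J.-P. Uzan, JCAP 09 (2007) 006, arXiv:0707.0736.

[5] I. Agullo, J. Olmedo and E. Wilson-Ewing, "Observational constraints on anisotropies for bouncing alternatives to inflation," arXiv:2206.04037.

[6] A. E. Gümrükçüoğlu, C. R. Contaldi and M. Peloso, arXiv:0707.4179.

[7] H.-C. Kim and M. Minamitsuji, arXiv:1002.1361 and arXiv:1211.1132.

[8] A. E. Gümrükçüoğlu, L. Kofman and M. Peloso, arXiv:0807.1335.

[9] L. Kofman, J.-P. Uzan and C. Pitrou, arXiv:1102.3071.

[10] W. Li, arXiv:2401.08437; B. Sabitbek and A. Shao, arXiv:2506.11348.

[11] A. Ashtekar and E. Wilson-Ewing, Phys. Rev. D **79**, 083535 (2009).

[12] E. Wilson-Ewing, "The loop quantum cosmology bounce as a Kasner transition," arXiv:1711.10943.

[13] R. M. Wald, Phys. Rev. D **28**, 2118 (1983); B. Gupt and P. Singh, Class. Quantum Grav. **30**, 145013 (2013).

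[14] Planck Collaboration, "Planck 2018 results. X. Constraints on inflation," arXiv:1807.06211.

[15] A. A. Starobinsky, JETP Lett. **57**, 622 (1993); F. Finelli, A. Gruppuso, F. Paci and A. A. Starobinsky, arXiv:1111.5362.
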